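\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ve}[1]{{\mathbf #1}}
\newcommand{\mat}[1]{{\mathsf #1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Stripe order in a two-dimensional dipolar Fermi gas near the critical tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the ground state of two-dimensional dipolar fermions is striped when the coupling $U$ is large and the dipoles are tilted close to the angle $\theta_c$ at which their head-to-tail interaction vanishes. Matching bounds on the full many-body Hamiltonian give the energy and the stripe period exactly to leading order. They also show that the density modulation reaches full contrast over a number of periods that diverges in this limit. The stripe wave vector is not tied to the Fermi surface: at $\theta_c$ it is selected by zero-point motion and falls as $q_c\simeq 2.15\,k_FU^{-1/7}$, while the energy per particle is $0.168\,E_FU^{6/7}$.
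\end{abstract}

\maketitle

Ultracold polar molecules allow one to ask how spatial order emerges from a simple and accurately known Hamiltonian~\cite{baranov}. Fermionic molecules have been cooled to degeneracy in two dimensions (2D)~\cite{valtolina}. In this geometry an external field sets both the dipole moment $D$ and its angle $\theta$ to the normal of the layer. For mass $m$ and density $n$, the ground state depends only on $\theta$ and on $U=mD^2k_F/\hbar^2$, where $k_F=\sqrt{4\pi n}$.

A central prediction for this gas is a stripe phase. It was first obtained in the Random Phase Approximation~\cite{rpa}, and later in Hartree-Fock~\cite{hf} and density-functional~\cite{dft} theories. Parish and Marchetti~\cite{pm} included correlations through a modified Singwi-Tosi-Land-Sj\"olander (STLS) scheme. They found a stripe instability for $\theta\lesssim\pi/4$, including $\theta=0$, at a wave vector somewhat below $2k_F$. Their equations cease to converge at the instability, so they do not describe the ordered state. That state has been studied in Hartree-Fock theory, with its wave vector fixed to span the Fermi surface~\cite{block}.

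None of these approximations is controlled at the couplings involved. Indeed, at $\theta=0$, fixed-node Monte Carlo finds a Wigner crystal at $U=25\pm3$ and no stripes~\cite{matveeva}, and a recent preprint proves that the triangular lattice is optimal in the classical limit~\cite{openai}. For tilted dipoles, stripes appear in simulations of bosons~\cite{macia,cinti}. They also appear when the classical energy is minimized numerically over lattices~\cite{hansen}, a study which left open the quantum problem near $\theta_c=\arcsin(1/\sqrt3)$. Proofs of stripe formation exist for classical spin models and related functionals~\cite{rigorous}, but we know of none for the quantum dipolar gas.

In this Letter, we prove that the exact ground state is striped when $U$ is large and $\theta\le\theta_c$ is close to $\theta_c$. We obtain its energy and period, including the prefactors, with errors that vanish however the limits $U\to\infty$ and $\theta\to\theta_c$ are combined. We assume no lattice structure, nodal surface or closure relation. The particles collect on thin, equally spaced lines whose separation greatly exceeds $1/k_F$. The order is established over an arbitrarily large, but finite, number of periods.

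We take a layer of zero thickness, as in Refs.~\cite{block,matveeva,macia}, with the dipoles tilted towards $x$:
\begin{equation}
H=-\frac{\hbar^2}{2m}\sum_i\nabla_i^2
+D^2\sum_{i<j}\Big[\frac{\epsilon}{r_{ij}^3}+(1-\epsilon)V(\ve r_{ij})\Big].
\label{H}
\end{equation}
Here $V(\ve r)=y^2/r^5$ and $\epsilon=1-3\sin^2\theta\ge0$. (For $\epsilon<0$ this model collapses~\cite{macia}.) The $N=nL^2$ fermions occupy a square $\Lambda$ of side $L$ with hard walls. States are limits, in the energy norm, of smooth wave functions that vanish near the walls and near coincident positions. The lowest energy is $E_0$.

Consider chains parallel to $x$, with particle spacing $a$ and separation $d=1/(na)$. Their energy per particle will turn out to be
\begin{equation}
\mathcal E(a)=D^2\left[\frac{\zeta(3)\epsilon}{a^3}
+\frac{c_0}{r_0^{1/2}a^{5/2}}+\frac{2\pi^2}{9}n^2a\right],
\label{Ea}
\end{equation}
where $r_0=mD^2/\hbar^2$ and~\cite{note}
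\begin{equation*}
c_0=\int_0^\pi\frac{dk}{\pi}\,\Omega(k)\simeq0.92,\qquad
\Omega^2=\sum_{s\ge1}\frac{1-\cos sk}{s^5}.
\end{equation*}
The three terms are the repulsion within a chain, its transverse zero-point energy, and the repulsion between chains. From now on $a$ is the unique minimizer of the convex function~\eqref{Ea}, $\mathcal E$ is the minimum, and $\ve q_c=(0,2\pi/d)$. Equivalently, $u=q_c/k_F$ is the positive root of
\begin{equation}
u^4=\frac{27}{2}\zeta(3)\,\epsilon+\frac{45}{4}c_0\sqrt{\frac{2u}{U}}\;.
\label{qc}
\end{equation}
Our small parameter is $\eta=(a/d)^{2/5}=(u^2/\pi)^{2/5}$. It tends to zero precisely when $\epsilon\to0$ and $U\to\infty$.

We characterize the order in three ways. The first uses the structure factor $S(\ve q)=\langle|\sum_je^{-i\ve q\cdot\ve r_j}|^2\rangle/N$, whose weight within about $1/\ell$ of a wave vector $\ve k$ is
\begin{equation*}
P_\ell(\ve k)=\frac1n\int\frac{d\ve q}{(2\pi)^2}\,S(\ve q)\,e^{-\ell^2|\ve q-\ve k|^2/2}.
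\end{equation*}
For large $\ell$, $P_\ell(\ve q_c)$ is $0$ in a liquid, $1/4$ for a fully modulated sinusoidal density, and $1$ for infinitely thin stripes. The second is the smoothed density $\bar\rho(\ve r)=d^{-2}\sum_j\varphi((\ve r-\ve r_j)/d)$. Here $\varphi$ is any fixed Schwartz function of unit integral whose Fourier transform is supported in $|\ve q|<2\pi$, so $\bar\rho$ retains only wavelengths longer than $d$. The third is $\Delta_i=\min\{1,\min_j|\ve r_j-\ve r_i-a\hat{\ve x}|^2/a^2\}$, which tests whether particle $i$ has a neighbor at the expected place.

Our result is the following. There are absolute constants $C$ and $\eta_0>0$ such that, for $\eta\le\eta_0$,
\begin{equation}
\left|\frac{E_0}{N\mathcal E}-1\right|\le C\eta .
\label{R1}
\end{equation}
Moreover, every state with $\langle H\rangle\le E_0+\eta N\mathcal E$, and hence every ground state, obeys
\begin{gather}
P_\ell(\ve q_c)\ge1-C\eta\,(\ell/d)^3\quad\text{for each }\ell\ge d,\label{R2}\\
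\frac1N\int_\Lambda d\ve r\,\langle|\bar\rho(\ve r)-n|\rangle\le C_\varphi\sqrt\eta,\label{R3}\\
\frac1N\sum_i\langle\Delta_i\rangle\le C\eta ,\label{R4}
\end{gather}
where $C_\varphi$ depends only on $\varphi$. All four bounds hold up to terms that vanish as $L\to\infty$ with the other parameters fixed. Equation~\eqref{R2} gives stripes of full contrast, Eq.~\eqref{R3} shows that $d$ is their fundamental period and that they are evenly filled, and Eq.~\eqref{R4} fixes the spacing along them.

For the proof we measure lengths in units of $a$ and energies in units of $D^2/a^3$. Then $n=1/d=\eta^{5/2}$, and the kinetic energy is $T=-\frac12h^2\sum_i\nabla_i^2$ with $h=\sqrt{a/r_0}$. The minimum of Eq.~\eqref{Ea} is $\mathcal E=e_1+B$, where $e_1=\zeta(3)\epsilon+c_0h$, and stationarity reads
\begin{equation}
B\equiv\frac{2\pi^2}{9}\eta^5=3\zeta(3)\epsilon+\frac52c_0h .
\label{B}
\end{equation}
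In particular, $\epsilon$, $h$ and $e_1$ are all at most $B$. We write $W=\sum_{i<j}V(\ve r_{ij})$ and $\delta=1/\eta$, and let $C$ change from line to line.

We begin with the upper bound. Place rows of $p\simeq L$ sites, with unit spacing, at a separation that tends to $d$ as $L\to\infty$ and lets $N$ sites fit in $\Lambda$. Confine each $x_j$ to an interval of length $\eta$ about its site. This costs a kinetic energy $Ch^2/\eta^2\le C\eta B$ per particle. Within a row, define the matrix $\mat K_p$ by $y^T\mat K_py=\sum_{i<j}y_{ij}^2/|i-j|^5$, and take the transverse displacements to be $\mat Rz$, with
\begin{equation*}
\mat R=\sqrt h\,(2\mat K_p+\eta^2)^{-1/4}.
\end{equation*}
The $z_j$ are independent. Each has a real, even wave function $\psi$, namely a Gaussian smoothly cut off at $|z|=1/\eta$, for which $\int z^2\psi^2$ and $\int\psi'^2$ are at most $\frac12+C\eta$.

The matrix $\mat R$ is a positive mixture of the stochastic matrices $e^{-t\mat K_p}$. Its entries are therefore nonnegative, with row sums $\sqrt{h/\eta}$, and no displacement exceeds $C\eta$. The particles thus occupy disjoint cells, and antisymmetrization does not change the energy.

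The transverse kinetic energy of a row and $\langle y^T\mat K_py\rangle$ are each at most $(1+C\eta)\frac h4\Tr(2\mat K_p+\eta^2)^{1/2}$. Now $\mat K_p$ is bounded above by the Toeplitz matrix with symbol $2\Omega^2$. By Szeg\H o's theorem, the eigenvalues of the latter are distributed as its symbol when $p\to\infty$. Since $r_{ij}\ge(1-\eta)|i-j|$, the energy of a row is at most $e_1+C\eta B$ per particle. For different rows we use $\int V dx=4/(3y^2)$. Replacing sums by integrals, and dropping the displacements and the terms in $\epsilon$, makes a relative error below $C\eta$ and leaves $\frac43\sum_{j\ge1}(jd)^{-2}=B$ per particle. Hence
\begin{equation}
E_0\le N(\mathcal E+C\eta B)+o(N).
\label{upper}
\end{equation}

The lower bound must cover all configurations, including bent, broken and unevenly filled chains. We first divide $V$ into a part that spaces the stripes and a part that binds each of them. Let $\sigma(y)=\sin^2(\pi y/d)/(\pi y/d)^2$. Integration by parts verifies that
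\begin{equation}
f(y)\equiv\frac{1-\sigma(y)}{y^2}=\frac{q_c^2}{6}\int_{-1}^1dt\,(1-|t|)^3e^{iq_cty}.
\label{f}
\end{equation}
Thus $0\le f\le f(0)=3B/2$ and $\int f\,dy=3Bd$. The Fourier transform $\hat f$ is nonnegative, and is positive for $|q_y|<q_c$. We write
\begin{equation*}
V=\Phi+\sigma V,\qquad\Phi(\ve r)=f(y)\,y^4/r^5\ge0 .
\end{equation*}
Put $v(r)=\max(r^{-5/2}-\delta^{-5/2},0)$. For $r\le\delta$ we have $\sigma V\ge v^2y^2-f(0)\delta^2V$, and so
\begin{multline}
H\ge T+\sum_{i<j}\Big[v(r_{ij})^2y_{ij}^2+\frac{\epsilon}{r_{ij}^3}+\Phi(\ve r_{ij})\Big]\\
+X-C\eta^3W,
\label{split}
\end{multline}
where $X\ge0$ is the sum of $\sigma V$ over pairs with $r_{ij}>\delta$.

In each configuration, we discard both members of every pair with $V>\eta^4$. Primes will refer to the $N'$ particles that remain. Since $N-N'\le2W/\eta^4$,
\begin{equation}
B(N-N')\le C\eta W .
\label{discard}
\end{equation}

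We bound the $\Phi$ term by Fourier positivity, following the linear programming method of Cohn and Kumar~\cite{ck}. The function $f$ is a one-dimensional minorant of their type for $1/y^2$. The key point here is that it extends to the plane. Define
\begin{equation*}
\Phi_\delta=\frac{f(y)(y^2+\delta^2)^2}{(r^2+\delta^2)^{5/2}},\qquad
\kappa=\frac{\delta^4}{(r^2+\delta^2)^{5/2}}.
\end{equation*}
Expanding the square gives
\begin{equation}
\Phi_\delta\le\Phi+2f(0)\delta^2V+f(0)\kappa ,
\label{reg}
\end{equation}
while $\Phi_\delta(0)=f(0)\kappa(0)$. Writing the denominator as an integral over Gaussians, we find
\begin{multline}
\hat\Phi_\delta(\ve q)=\frac43\int_0^\infty dt\,te^{-t}\\
\times\int dy\,e^{-iq_yy}f(y)\,e^{-q_x^2(y^2+\delta^2)/4t}.
\label{FT}
\end{multline}
The inner integral is $\hat f$ convolved with a Gaussian, or $\hat f$ itself if $q_x=0$. Hence $\hat\Phi_\delta\ge0$, with strict inequality for $|\ve q|<q_c$, and $n\hat\Phi_\delta(0)=4B$.

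Let $\mu$ be the density of the retained particles minus a uniform background $n$, which covers $\Lambda$ and a margin of width $\sqrt L$. Set
\begin{equation*}
Y=\int\frac{d\ve q}{(2\pi)^2}\,\hat\Phi_\delta(\ve q)\,|\hat\mu(\ve q)|^2\ge0 .
\end{equation*}
As $\Phi_\delta$ is integrable, expanding $Y$ in real space gives $\sum'_{i,j}\Phi_\delta(\ve r_{ij})=Y+4B(2N'-N)+o(N)$, uniformly in the configuration. Sums over $i,j$ include $i=j$. With $\Gamma=\sum'_{i,j}\kappa(\ve r_{ij})$, Eqs.~\eqref{discard} and~\eqref{reg} yield
\begin{equation}
\sum_{i<j}\Phi\ge2BN+\frac Y2-\frac{3B}{4}\Gamma-C\eta W-o(N).
\label{inter}
\end{equation}
The negative term in $\Gamma$ will be canceled by the energy within the stripes.

We next extract the zero-point energy, without assuming small displacements. For each pair $b=(i,j)$, let $\beta_b\in\mathbb R^N$ have entries $+1$ at $i$, $-1$ at $j$ and $0$ elsewhere. Let $\mat M$ be the matrix with rows $v_b\beta_b^T$, where $v_b=v(r_{ij})$, and let $\mat K=\mat M^T\mat M$. With $y=(y_1,\dots,y_N)$, the $v^2$ term of Eq.~\eqref{split} is $y^T\mat Ky\le W$. For any real vector field $A$ that is locally Lipschitz away from coincident positions, $\|(h\nabla_y+A)\Psi\|^2\ge0$ gives the standard inequality
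\begin{equation*}
T+\tfrac12|A|^2\ge\tfrac12h\,\nabla_y\cdot A .
\end{equation*}
We choose
\begin{equation*}
A=\sqrt2\,F(\mat K)\,y,\qquad F(\mat K)=\frac2\pi\int_\eta^\infty dt\,\mat G\mat K,
\end{equation*}
with $\mat G=(\mat K+t^2)^{-1}$. Since $\max(\omega-\eta,0)\le F(\omega^2)\le\omega$ for $\omega\ge0$, we have $\frac12|A|^2\le y^T\mat Ky$ and $\Tr F\ge\Tr\sqrt{\mat K}-\eta N$.

The matrix $\mat K$ itself depends on $y$. From $\mat G\mat K=1-t^2\mat G$ we obtain
\begin{multline*}
\nabla_y\cdot(\mat G\mat Ky)=\Tr\mat G\mat K\\
+\sum_b2\frac{\partial v_b}{\partial y_{ij}}\,(\beta_b^T\mat G\beta_b)\,(t^2\mat M\mat Gy)_b .
\end{multline*}
Here $|2\,\partial v/\partial y|\le5\sqrt V/r^2$ and $|t^2\mat M\mat Gy|^2\le y^T\mat Ky\le W$. By the Cauchy-Schwarz inequality, the sum is at most $5W\max_b(\beta_b^T\mat G\beta_b/r_b^2)$ in modulus. We always have $\beta_b^T\mat G\beta_b\le2/t^2$. For $r_b\le1$, the inequality $\mat M\mat G\mat M^T\le1$ also gives $\beta_b^T\mat G\beta_b\le v_b^{-2}\le2r_b^5$, and a weighted geometric mean of the two bounds is $2r_b^2t^{-6/5}$. The maximum is therefore below $2(t^{-2}+t^{-6/5})$, whose integral over $t>\eta$ is at most $C/\eta$. As $h/\eta\le C\eta^4$, we arrive at
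\begin{equation}
T+y^T\mat Ky\ge\frac{h}{\sqrt2}\Tr\sqrt{\mat K}-C\eta(BN+W).
\label{zp}
\end{equation}
This extends from smooth wave functions to all states by Fatou's lemma.

To bound the trace, we use $\Tr\sqrt{\mat K}\ge\Tr\mat M\mat O^T$, which holds for every matrix $\mat O$ of norm at most one. Let $\mat M_0$ and $\mat K_0$ belong to the infinite regular chain, with $v_{j,j+s}=s^{-5/2}$. Then $\mat K_0$ has symbol $2\Omega^2$, and $\mat O_0=\mat M_0\mat K_0^{-1/2}$ extends to an isometry. For $b=(j,j+s)$, a Fourier transform gives $(\mat O_0\beta_b)_b=\sqrt2\,s^{5/2}\gamma_s$, where
\begin{equation*}
\gamma_s=\frac1{s^5}\int_0^\pi\frac{dk}{\pi}\,\frac{1-\cos sk}{\Omega(k)},\qquad\sum_{s\ge1}\gamma_s=c_0 .
\end{equation*}
From $\Omega\ge\sqrt2\sin(k/2)$ and $1-\cos sk\le2s\sin(k/2)$, we have $0<\gamma_s\le\sqrt2/s^4$. Now take any disjoint ordered lists of particles. Restrict $\mat O_0$ to the sites and pairs of each list, form the direct sum, and fill the remaining entries with zeros. The resulting $\mat O$ has norm at most one, so
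\begin{equation}
\frac{1}{\sqrt2}\Tr\sqrt{\mat K}\ge\sum_{\rm lists}\sum_{j,s}\gamma_s\,s^{5/2}\,v(r_{j,j+s}).
\label{trace}
\end{equation}

We obtain the lists by cutting the plane into horizontal strips of width $\eta^{-1/2}$. Two retained particles in one strip satisfy both $y^2\le\eta^4r^5$ and $y^2\le1/\eta$, and hence
\begin{equation}
y^2\le(\eta^4r^5)^{2/5}\eta^{-3/5}=\eta r^2 .
\label{flat}
\end{equation}
The retained particles of a strip can thus be ordered as $x_1<\dots<x_p$. Define
\begin{equation*}
\lambda_{js}=\frac{s\sqrt{1-\eta}}{x_{j+s}-x_j}\le\frac{s}{r_{j,j+s}},
\end{equation*}
with $\lambda_{js}=0$ if $j+s>p$. By Eq.~\eqref{trace}, the quantity $H_1=h\Tr\sqrt{\mat K/2}+\sum_{i<j}\epsilon/r_{ij}^3$ obeys
\begin{equation*}
H_1\ge\sum_{\rm strips}\sum_{j,s}\Big[h\gamma_s\lambda_{js}^{5/2}+\frac{\epsilon}{s^3}\lambda_{js}^3\Big]-Ch\eta^{5/2}N .
\end{equation*}
For $\alpha\ge2$ and $\lambda\ge0$, convexity in $\lambda^2$ gives $\lambda^\alpha\ge1+\alpha(\lambda-1)+\frac\alpha2(\lambda-1)^2$. Keeping the last term only for $s=1$, we find
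\begin{multline}
H_1\ge N'(e_1-B)+\sum_sB_s\sum_{{\rm strips},\,j}\lambda_{js}\\
+\tfrac12B_1Z-C\eta BN .
\label{tangent}
\end{multline}
Here $Z=\sum_{{\rm strips},\,j}(\lambda_{j1}-1)^2$ and $B_s=\frac52h\gamma_s+3\epsilon/s^3$. By Eq.~\eqref{B}, $\sum_sB_s=B$, $\sum_ssB_s\le CB$ and $B_1\ge B/C$.

It remains to compare $\sum_j\lambda_{js}$ with $\Gamma$. Fix a strip and a value of $s$. Let $\nu$ be the counting measure of the $x_j$, and let $\varrho$ be the density obtained by spreading a unit mass uniformly over each interval $[x_j,x_{j+s})$ with $j+s\le p$. The cumulative distribution of $\nu-\varrho$ lies between $0$ and $s$. The function $\kappa_0(x)=\kappa(x,0)$ is unimodal, with maximum $\eta$ and integral $4/3$. An integration by parts therefore gives $|\kappa_0*(\nu-\varrho)|\le s\eta$. Integrating this against $\nu+\varrho$ and using Young's inequality,
\begin{align*}
\sum_{i,j}\kappa_0(x_{ij})&\le\frac43\int\varrho^2dx+2sp\eta\\
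&\le\frac43\sum_{j\le p-s}\frac{s}{x_{j+s}-x_j}+2sp\eta .
\end{align*}
The last step holds because at most $s$ intervals overlap.

We now average over the vertical offset of the strips, as in the sliding method of Ref.~\cite{cly}. A pair is separated with probability at most $\sqrt\eta\,|y|\le\eta+y^2/4$. Since $\kappa_0(x)\ge\kappa(\ve r)$ and $y^2\kappa\le\delta^4V$, the average of $\sum_{\rm strips}\sum_{i,j}\kappa_0$ is at least $(1-\eta)\Gamma-\delta^4W/2$. Using $B\delta^4\le C\eta$ and $e_1\le B$, Eq.~\eqref{tangent} becomes
\begin{multline}
H_1\ge N(e_1-B)+(1-\eta)^{3/2}\frac{3B}{4}\Gamma\\
+\tfrac12B_1\bar Z-C\eta(BN+W),
\label{intra}
\end{multline}
where $\bar Z$ is the average of $Z$.

Since $\Phi\ge0$, we may multiply the right-hand side of Eq.~\eqref{inter} by $(1-\eta)^{3/2}$. When it is inserted in Eq.~\eqref{split} together with Eqs.~\eqref{zp} and~\eqref{intra}, the terms in $\Gamma$ cancel exactly:
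\begin{multline}
H\ge N\mathcal E+X+\tfrac14Y+\tfrac12B_1\bar Z\\
-C\eta(BN+W)-o(N).
\label{master}
\end{multline}
For the states under consideration, Eq.~\eqref{upper} gives $\langle W\rangle\le2\langle H\rangle\le CBN$. Equations~\eqref{upper} and~\eqref{master} then prove Eq.~\eqref{R1}. They also show that, for large $L$,
\begin{equation}
\langle X\rangle+\langle Y\rangle+B\langle\bar Z\rangle\le C\eta BN .
\label{slack}
\end{equation}

Each term in Eq.~\eqref{slack} controls one aspect of the order. With $w(\ve r)=e^{-r^2/2\ell^2}/(2\pi\ell^2)$, we have
\begin{equation*}
P_\ell(0)-P_\ell(\ve q_c)=\frac{2}{nN}\Big\langle\sum_{i,j}w(\ve r_{ij})\sin^2\frac{\pi y_{ij}}{d}\Big\rangle .
\end{equation*}
Pairs with $r\le\delta$ contribute at most $2\pi^2\eta^3P_\ell(0)$. For the others, $\sin^2(\pi y/d)=\pi^2r^5\sigma V/d^2$ and $r^5w\le C\ell^3$, so they contribute at most $C\ell^3\langle X\rangle/(Nd)\le C\eta(\ell/d)^3$. Furthermore, $P_\ell(0)\ge1-o(1)$, by $\hat w\ge0$ and the background subtraction used for $Y$. This proves Eq.~\eqref{R2}.

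By Eq.~\eqref{FT}, the product $d\,\hat\Phi_\delta$ is a continuous function of $\ve qd$ and $\delta/d\in[0,1]$ alone, and it is positive for $|\ve q|d<2\pi$. It thus has a positive minimum when $\ve qd$ lies in the support of $\hat\varphi$. The smoothed version $\bar\mu$ of $\mu$ therefore obeys $\int|\bar\mu|^2\le C_\varphi Yd$. Since $L^2=Nd$ and $Bd^2=2\pi^2/9$, the Cauchy-Schwarz inequality gives $\int_\Lambda\langle|\bar\mu|\rangle\le C_\varphi\sqrt\eta\,N$. The discarded particles add at most $C_\varphi\langle N-N'\rangle\le C_\varphi\eta N$, which proves Eq.~\eqref{R3}.

Finally, a retained particle with $|\lambda_{j1}-1|\le\frac12$ has a successor at horizontal distance $\sqrt{1-\eta}/\lambda_{j1}$. Equation~\eqref{flat} then gives $\Delta_j\le C[(\lambda_{j1}-1)^2+\eta]$. The same bound is trivial for the other retained particles, because $\Delta_j\le1$. Hence $\sum_i\Delta_i\le C(\bar Z+\eta N)+N-N'$, and Eq.~\eqref{R4} follows. This completes the proof.

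Equation~\eqref{qc} describes two regimes, with a crossover at $\theta_c-\theta\sim U^{-4/7}$. For $U^{-4/7}\ll\epsilon\ll1$ the stripes are classical, with
\begin{equation}
\frac{q_c}{k_F}\simeq\Big[\frac{27}{2}\zeta(3)\epsilon\Big]^{1/4},\qquad
\frac{E_0}{NE_F}\simeq\frac{2U}{27}\frac{q_c}{k_F},
\end{equation}
where $E_F=\hbar^2k_F^2/2m$. The rows found among lattices in Ref.~\cite{hansen} are thus optimal, to leading order, among all states.

At $\theta=\theta_c$, classical dipoles could lower their energy to zero by forming ever denser chains. This is prevented by the zero-point energy of motion across a narrowing potential valley, a mechanism familiar from Simon's $x^2y^2$ potential~\cite{simon}. Here it gives
\begin{equation}
\begin{split}
\frac{q_c}{k_F}&=\Big(\frac{45c_0}{2\sqrt2}\Big)^{2/7}U^{-1/7}\simeq2.15\,U^{-1/7},\\
\frac{E_0}{NE_F}&\simeq\frac{7U}{90}\frac{q_c}{k_F}\simeq0.168\,U^{6/7},
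\end{split}
\label{magic}
\end{equation}
with a relative error $O(U^{-4/35})$ in the energy. The energy grows more slowly than $U$, unlike that of the Wigner crystal at $\theta=0$. The wave vector becomes arbitrarily small compared with $k_F$, whereas the instabilities of Refs.~\cite{rpa,hf,pm} occur at $q_c\sim k_F$. The Fermi pressure along a stripe contributes only at order $h^2$. Indeed, the lower bound never used antisymmetry and the trial state can be symmetrized, so Eqs.~\eqref{R1}--\eqref{R4} hold equally for the bosons of Refs.~\cite{macia,cinti}.

Several questions lie beyond these bounds. Equation~\eqref{R2} establishes order for $\ell\ll d\,\eta^{-1/3}$, but not infinite-range order at fixed $U$. Equation~\eqref{R4} is local, and does not decide whether neighboring stripes slide freely or lock into an anisotropic crystal. We have not evaluated $C$ or $\eta_0$, so we do not locate the onset of stripes, and our argument does not apply at $\theta=0$. Near $\theta_c$, however, the stripes predicted in Ref.~\cite{pm} no longer rest on an approximation, and their strong-coupling period is determined.

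The drift of $q_c$ with coupling and tilt could be sought by Bragg scattering or direct imaging. For LiCs molecules, the estimate in Ref.~\cite{block} corresponds to $U\simeq130$. Extrapolating Eq.~\eqref{magic} to this value gives $q_c\simeq1.1k_F$ and $d/a\simeq2.7$. Corrections may be appreciable at so modest a ratio, but this suggests a period almost twice that of a $2k_F$ density wave.

\begin{thebibliography}{99}
\bibitem{note} Write $\Omega=\sqrt2\sin(k/2)\sqrt{1+g}$, where $0\le g\le\zeta(3)-1$. The mean of $g$ with weight $\frac12\sin(k/2)$ on $[0,\pi]$ is $\sum_{s\ge2}s^{-5}\sum_{j=1}^s(2j-1)^{-1}\simeq0.0507$. Then $1+g/2-g^2/8\le\sqrt{1+g}\le1+g/2$ gives $0.921<c_0<0.924$.
\end{thebibliography}

\end{document}
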